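\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Go}{\mathring{\mathcal G}}
\newcommand{\B}{\mathcal B}
\newcommand{\Bo}{\mathring{\mathcal B}}
\newcommand{\Phio}{\mathring\Phi}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title{\bf Real-Variable Characterizations of Hardy--Lorentz Spaces
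without Calder\'on Reproducing Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\rho,\mu)$ be a quasi-ultrametric space of homogeneous type with
upper dimension $n$. Assuming reverse doubling, Zhu, Alvarado, Yan, Yang, and
Yuan proved that maximal functions, atoms, molecules, and Littlewood--Paley
functions define the same Hardy--Lorentz space $H^{p,q}(X)$ for
$\frac{n}{n+\ind(X,\rho)}<p\le1$ and $0<q\le\infty$. We give a short proof of
this theorem in its full range. One absorption argument replaces the Calder\'on
reproducing formulae, and one explicit expansion yields both of the required
atomic decompositions. Reverse doubling is not used, and the molecules may have
any positive rate of decay.
\end{abstract}

\section{Introduction}

The Hardy--Lorentz spaces first appeared in the work of Fefferman, Rivi\`ere,
and Sagher \cite{FRS} on real interpolation. On spaces of homogeneous type,
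Coifman and Weiss \cite{CW77} defined Hardy spaces through atoms. Mac\'ias and
Segovia \cite{MS} and Uchiyama \cite{U} found maximal characterizations in the
Ahlfors-regular case. For metric spaces with a reverse doubling measure and
$p>\frac n{n+1}$, the Littlewood--Paley characterization is due to Han, M\"uller,
and Yang \cite{HMY} and the radial one to Yang and Zhou \cite{YZ}. He et al.\
\cite{HHLLYY} removed reverse doubling by using kernels built from wavelets, and
Zhou, He, and Yang \cite{ZHY} carried that theory over to the Lorentz scale.

On a quasi-metric space the range of $p$ depends on the lower smoothness index of
Mitrea et al.\ \cite{MMMM}. Alvarado and Mitrea \cite{AM} reached the range
$p>\frac n{n+\ind(X,\rho)}$ on Ahlfors-regular spaces. The monograph of Zhu,
Alvarado, Yan, Yang, and Yuan \cite{ZAYYY} reaches it for Hardy--Lorentz spaces
under reverse doubling. Its central result, \cite[Theorem~5.4.18]{ZAYYY}, states
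that all the usual definitions agree.

The proofs in \cite{HMY,YZ,HHLLYY,ZHY,ZAYYY} rest on Calder\'on reproducing
formulae. In \cite{ZAYYY} these require the boundedness of Calder\'on--Zygmund
operators on test functions, the Cotlar--Stein lemma, and dyadic cubes. They are
followed by two unrelated constructions of atoms and a change-of-aperture
estimate. In this article we prove the same theorem without any of these steps.
Besides elementary measure theory and functional analysis, we quote only Frink's
metrization lemma and the Hardy--Littlewood and Fefferman--Stein maximal
inequalities. No result of \cite{ZAYYY} is used.

The article is organized as follows. We indicate along the way which ideas are
borrowed.

In Section~\ref{s2} we state the theorem and pass to a metric comparable to a
power of $\rho$. After this step the smoothness index no longer appears.

Section~\ref{s3} contains the main estimate. We write a test function $\phi$
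living at the $j$th scale as
\[
\phi=(S_{j+N}-S_{j-N})\phi+(\phi-S_{j+N}\phi)+S_{j-N}\phi .
\]
For suitably chosen classes of test functions, the last two terms are small
multiples of functions of the same kind. They can therefore be absorbed into a
weighted supremum, which is finite for every distribution. This is related to
Uchiyama's iteration \cite{U} and to Coifman's splitting of the identity
\cite{DJS}; an absorption step, placed after a reproducing formula, also occurs in
\cite[Theorem~3.2(ii)]{YZ}. We pass to exponents below $1$ by the device of
Str\"omberg and Torchinsky \cite{ST}; see also Rychkov \cite{R}. Our contribution
is the choice of classes and weights, which treats the radial maximal function
and the square functions at once.

In Section~\ref{s4} we compare the Littlewood--Paley functions with an intrinsic
square function of the kind introduced by Wilson \cite{W} and by Koskela, Yang,
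and Zhou \cite{KYZ}.

In Section~\ref{s5} we expand a distribution into Lipschitz pieces of mean zero,
using at each fixed scale the correction term of the classical atomic
decomposition \cite{L,MS}. We group the pieces as Dekel, Kerkyacharian, Kyriazis,
and Petrushev \cite{DKKP} do on $\mathbb R^n$; the telescoping idea goes back to
Calder\'on \cite{C}. The same groups serve for the square function, by the $L^2$
argument of Chang and Fefferman \cite{CF}. Section~\ref{s6} completes the proof.

We end with some conventions. We write $A\lesssim B$ if $A\le CB$ with $C$
depending only on the space, the kernels, and the fixed parameters, and $A\sim B$
if $A\lesssim B\lesssim A$. A ball comes with a center and a radius, and $cB$ is
its concentric dilate. Integrals are taken with respect to $\mu$, and
$\av_Bh:=\mu(B)^{-1}\int_Bh$. We abbreviate the norms of $L^u(X)$ and
$L^{p,q}(X)$ to $\|\cdot\|_u$ and $\|\cdot\|_{p,q}$, and recall that
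\[
\|F\|_{p,q}\sim\big\|\{2^m\mu(\{|F|>2^m\})^{1/p}\}_{m\in\Z}\big\|_{\ell^q}.
\]

\section{Underlying Spaces and the Main Theorem}\label{s2}

In this section we recall the definitions, state the theorem, and collect a few
elementary tools.

\subsection{Definitions and Statement}

A \emph{quasi-ultrametric} on $X$ is a function $\rho\ge0$ on $X\times X$ that
vanishes exactly on the diagonal and satisfies $\rho(x,y)\sim\rho(y,x)$ and
$\rho(x,y)\le C_\rho\max\{\rho(x,z),\rho(z,y)\}$, where $C_\rho$ denotes the best
constant. Let $\ind(X,\rho):=\sup_{\varrho\sim\rho}(\log_2C_\varrho)^{-1}$. For
$\varepsilon\in(0,\infty)$, the notation $\varepsilon\preceq\ind(X,\rho)$ means
that $C_\varrho^{\varepsilon}\le2$ for some $\varrho\sim\rho$. As in \cite{ZAYYY},
we represent the equivalence class by a symmetric $\rho$ with open balls.

Let $B(x,t):=\{y:\rho(x,y)<t\}$ and $V(x,t):=\mu(B(x,t))$, where $\mu$ is a measure
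for which Borel sets are measurable. Our only assumption is that, for some $n>0$,
\begin{equation}\label{doub}
0<V(x,ct)\lesssim c^nV(x,t)<\infty\qquad(x\in X,\ t>0,\ c\ge1).
\end{equation}
Points may have positive mass. It is a standard consequence of \eqref{doub} that
$X$ is separable, and that $X$ is bounded if $\mu(X)<\infty$.

\begin{definition}
Let $\|\phi\|_{\G(x,t,\beta,\gamma)}$ be the least $C$ such that, with
$\Delta:=t+\rho(x,y)$,
\[
|\phi(y)|\le\frac{C}{V(x,\Delta)}\Big(\frac t\Delta\Big)^\gamma,\qquad
|\phi(y)-\phi(z)|\le\frac{C}{V(x,\Delta)}\Big(\frac t\Delta\Big)^\gamma
\Big(\frac{\rho(y,z)}\Delta\Big)^\beta
\]
for all $y,z$ with $\rho(y,z)\le\Delta/(2C_\rho)$. The resulting Banach space
$\G(\beta,\gamma)$ does not depend on $(x,t)$; we norm it using $t=1$ and a fixed
point $x_1$. For $0<\beta,\gamma<\varepsilon$, let
$\G=\G_0^\varepsilon(\beta,\gamma)$ be the closure of
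$\G(\varepsilon,\varepsilon)$ in $\G(\beta,\gamma)$. Let
$\Go=\Go_0^\varepsilon(\beta,\gamma)$ be the closure of the functions of mean zero
in $\G(\varepsilon,\varepsilon)$. The duals $\G'$ and $\Go'$ carry the weak-$*$
topology.
\end{definition}

\begin{definition}\label{ati}
An \emph{approximation of the identity of order $\varepsilon$} is a sequence
$\{S_k\}_{k\in\Z}$ of symmetric kernels such that $\int S_k(x,\cdot)=1$,
$0\le S_k(x,y)\lesssim1/V(x,2^{-k})$, $S_k(x,y)=0$ for $\rho(x,y)\ge C2^{-k}$, and
\begin{align*}
|S_k(x,y)-S_k(x',y)|&\lesssim[2^k\rho(x,x')]^\varepsilon\,U,\\
|S_k(x,y)-S_k(x',y)-S_k(x,y')+S_k(x',y')|
&\lesssim[4^k\rho(x,x')\rho(y,y')]^\varepsilon\,U,
\end{align*}
where $U:=1/V(x,2^{-k})+1/V(x',2^{-k})$. We put
$S_kf(x):=\langle f,S_k(x,\cdot)\rangle$ and $D_k:=S_k-S_{k-1}$.
\end{definition}

Fix any such sequence; \eqref{Pk} below shows that one exists. The radial,
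non-tangential, and grand maximal functions of $f\in\G'$ are
\begin{gather*}
\M^+f(x):=\sup_k|S_kf(x)|,\qquad
\M_\theta f(x):=\sup_k\sup_{y\in B(x,\theta2^{-k})}|S_kf(y)|,\\
f^*(x):=\sup\{|\langle f,\phi\rangle|:\ \phi\in\G,\
\|\phi\|_{\G(y,t,\beta,\gamma)}\le1\text{ for some }B(y,t)\ni x\}.
\end{gather*}
The function $f^*$ is lower semicontinuous. It is pointwise comparable to its
centered version ($y=x$), and hence to the grand maximal function of
\cite{ZAYYY}. The Littlewood--Paley functions of $f\in\Go'$ are given by
\begin{gather*}
g(f)(x)^2:=\sum_k|D_kf(x)|^2,\qquad
A_\theta(f)(x)^2:=\sum_k\av_{B(x,\theta2^{-k})}|D_kf|^2,\\
g_\lambda^*(f)(x)^2:=\sum_k\int\frac{|D_kf(y)|^2}{[1+2^k\rho(x,y)]^{\lambda}}\,
\frac{d\mu(y)}{V(x,2^{-k})+V(y,2^{-k})} .
\end{gather*}

\begin{definition}\label{atom}
A \emph{$(p,r,\eta)$-molecule} on a ball $B$ is a function $b$ with $\int b=0$,
\[
\|b\one_B\|_r\le\mu(B)^{\frac1r-\frac1p},\qquad
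\|b\one_{2^jB\setminus2^{j-1}B}\|_r\le2^{-j\eta}\mu(2^jB)^{\frac1r-\frac1p}
\quad(j\ge1).
\]
It is a \emph{$(p,r)$-atom} if it vanishes off $B$. If $\mu(X)<\infty$, the
constants of modulus $\mu(X)^{-1/p}$ also count as atoms and molecules on the ball
$X$.

Let $\F$ be a family of atoms or molecules $b_{m,i}$ on balls $B_{m,i}$, with
coefficients $\lambda_{m,i}$. Here $m\in\Z$, and for each $m$ the index $i$ runs
through an at most countable set. We call $\F$ \emph{$K$-admissible} if, for all
$m$ and $i$,
\[
\sum_i\one_{K^{-1}B_{m,i}}\le K,\qquad
K^{-1}\le\frac{\lambda_{m,i}}{2^m\mu(B_{m,i})^{1/p}}\le K .
\]
Let $\|\F\|:=\|\{(\sum_i\lambda_{m,i}^p)^{1/p}\}_m\|_{\ell^q}$. For a fixed $K$,
define $\|f\|_{H^{p,q,r}_{\rm at}}$ and $\|f\|_{H^{p,q,r,\eta}_{\rm mol}}$ as the
infimum of $\|\F\|$ over the $K$-admissible families of atoms, respectively
molecules, with $f=\sum\lambda_{m,i}b_{m,i}$ in $\G'$. Using atoms and
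convergence in $\Go'$ gives $\|f\|_{\mathring H^{p,q,r}_{\rm at}}$.
\end{definition}

The main theorem is the following.

\begin{theorem}\label{main}
Assume \eqref{doub}. Let $p\in(\frac n{n+\ind(X,\rho)},1]$, $q\in(0,\infty]$,
$r\in(p,\infty]\cap[1,\infty]$,
\[
n\Big(\frac1p-1\Big)<\beta<\varepsilon\preceq\ind(X,\rho),\qquad
0<\gamma<\varepsilon,\qquad\lambda>\frac{2n}p,\qquad\theta,\eta>0,
\]
and let $K$ be sufficiently large.
\begin{enumerate}
\item[\rm(i)] For every $f\in\G'$,
\[
\|f^*\|_{p,q}\sim\|\M_\theta f\|_{p,q}\sim\|\M^+f\|_{p,q}
\sim\|f\|_{H^{p,q,r}_{\rm at}}\sim\|f\|_{H^{p,q,r,\eta}_{\rm mol}} .
\]
\item[\rm(ii)] If $\mu(X)=\infty$, then, for every $f\in\Go'$,
\[
\|A_\theta(f)\|_{p,q}\sim\|g(f)\|_{p,q}\sim\|g_\lambda^*(f)\|_{p,q}
\sim\|f\|_{\mathring H^{p,q,r}_{\rm at}}\sim\inf\|(\widetilde f\,)^*\|_{p,q},
\]
where the infimum is over the extensions $\widetilde f\in\G'$ of $f$. At most one
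extension has $(\widetilde f\,)^*\in L^{p,q}(X)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem~5.4.18]{ZAYYY}. That theorem also
assumes that $\mu$ is Borel-semiregular and reverse doubling of some order
$\kappa$, that $\gamma>n(\frac1p-1)$, and that
$\eta>\max\{\frac{n-\kappa}p,\beta+\kappa(1-\frac1p)\}$; it omits $\M^+$ when
$\mu(X)<\infty$. Our $K$ stands for the constants that are only required to be
independent of $f$ in the definitions of \cite{ZAYYY}. The constant atom must be
allowed an arbitrary phase, because the coefficients are positive. We do not
reprove the reproducing formulae of \cite{ZAYYY}, its results on
Triebel--Lizorkin spaces, or its applications of the theorem.
\end{remark}

\subsection{Reduction to a Metric}\label{red}

Frink's lemma \cite{F,Sch} says that, if $\varsigma\ge0$ is symmetric, vanishes
exactly on the diagonal, and satisfies
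$\varsigma(x,y)\le2\max\{\varsigma(x,z),\varsigma(z,y)\}$, then
$\varsigma/4\le d\le\varsigma$ for some metric $d$. Choose $\varrho\sim\rho$ with
$C_\varrho^\varepsilon\le2$ and take
$\varsigma(x,y):=\max\{\varrho(x,y),\varrho(y,x)\}^\varepsilon$. We obtain a
metric $d\sim\rho^\varepsilon$. Put
\[
\delta:=2^{-\varepsilon},\qquad t_k:=\delta^k,
\]
and multiply $d$ by a constant so that $S_k(x,y)=0$ for $d(x,y)\ge t_k$.

Now replace $\rho$ by $d$ and $2^{-k}$ by $t_k$, and divide
$n,\varepsilon,\beta,\gamma,\lambda,\eta$ by $\varepsilon$. The inequalities
between the parameters are preserved. The test function norms are replaced by
equivalent ones; by the size condition, we may use $\frac12$ in place of
$\frac1{2C_\rho}$. Thus $\M^+f$ and $g(f)$ are unchanged, while $f^*$ and
$g_\lambda^*(f)$ change by bounded factors. Each of $\M_\theta f$ and
$A_\theta(f)$ lies, up to constants, between its counterparts for two other
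apertures.

A ball for one distance is contained in a concentric ball of comparable measure
for the other. A dyadic annulus for one distance is covered by boundedly many
dyadic annuli of corresponding radii for the other. So atoms and molecules
correspond up to constant factors, and admissibility is preserved with a new $K$.
This change is harmless, since we shall sum $K$-admissible families for every $K$
and construct them for one fixed $K$. The same remarks apply to atoms and
molecules for any equivalent quasi-ultrametric with measurable balls.

\emph{From now on, $\rho=d$ is a metric, $\varepsilon=1$, and the scales are
$t_k$.} We fix $s<p$ so close to $p$ that
\begin{equation}\label{s}
\beta>n\Big(\frac1s-1\Big),\qquad\lambda s>2n,\qquad
\eta>n\Big(\frac1s-\frac1p\Big).
\end{equation}

\subsection{Test Functions and Partitions of Unity}

For $0<t\le R$, let
\[
\Phi(x,R,t):=\{\phi:\ \phi=0\text{ off }B(x,R),\quad
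\|\phi\|_\infty+t\Lip\phi\le1/V(x,R)\}.
\]
The elements of $\B(x,t):=\Phi(x,t,t)$ are the \emph{bumps} on $B=B(x,t)$, and
$\Bo(x,t)$ consists of the bumps of mean zero. We also write $\B(B)$ and $\Bo(B)$.
If $B\subset B'$ and the radii are comparable, then $\B(B)\subset C\B(B')$. Let
$\Lip_b$ be the space of Lipschitz functions with bounded support.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] If $\phi\in\Phi(x,R,t)$ and $u\le R$, then $\phi\in\G$ and
$\|\phi\|_{\G(x,u,\beta,\gamma)}\lesssim(R/t)^\beta(R/u)^\gamma$.
\item[\rm(ii)] We have $S_k(y,\cdot)\in C\B(y,t_k)$. If $d(y,y')\le t_k$, then
$S_k(y,\cdot)-S_k(y',\cdot)\in C\frac{d(y,y')}{t_k}\B(y,2t_k)$.
\item[\rm(iii)] If $\phi\in\Lip_b$ and $f\in\G'$, then
\[
\|\phi-S_k\phi\|_\infty\lesssim t_k\Lip\phi,\qquad
\Lip S_k\phi\lesssim\Lip\phi,\qquad
\langle f,S_k\phi\rangle=\int\phi\,S_kf .
\]
\item[\rm(iv)] We have $\Go=\{\phi\in\G:\int\phi=0\}$, and the functions of mean
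zero in $\Lip_b$ are dense in $\Go$. Hence each $f\in\Go'$ extends to $\G$,
uniquely up to adding a constant function.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only points $y$ with $\Delta=u+d(x,y)\le4R$ contribute to the norm. For these,
use $|\phi(y)|\le1/V(x,R)$ and
$|\phi(y)-\phi(z)|\le2(d(y,z)/t)^\beta/V(x,R)$. The same computation with
$\beta=\gamma=1$ gives $\phi\in\G(1,1)$.

(ii) This restates Definition~\ref{ati}, because $V(y,t_k)\sim V(z,t_k)$ when
$d(y,z)\le2t_k$.

(iii) The first estimate follows from $\int S_k(y,\cdot)=1$. It implies the
Lipschitz bound for pairs with $d(y,y')>t_k$. For closer pairs, apply (ii) to
\[
S_k\phi(y)-S_k\phi(y')=\int[S_k(y,\cdot)-S_k(y',\cdot)]\,[\phi-\phi(y)].
\]
By (i) and (ii), the map $y\mapsto S_k(y,\cdot)\in\G$ is continuous, and bounded
on bounded sets. So $S_k\phi=\int\phi(y)S_k(y,\cdot)\,d\mu(y)$ is a Bochner
integral in $\G$, and $f$ commutes with it.

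(iv) Let $\phi\in\G(1,1)$, $R\ge1$, and
$\zeta_R:=\min\{1,(2-d(x_1,\cdot)/R)_+\}$. Then $\zeta_R\phi\in\Lip_b$. The
functions $(1-\zeta_R)\phi$ are bounded in $\G(1,1)$ and vanish on $B(x_1,R)$, so
their norms in $\G$ are $O(R^{\gamma-1})$. Thus $\Lip_b$ is dense in $\G$. Since
integration is continuous on $\G$, the mean of an approximant can be corrected by
a small multiple of a fixed bump.
\end{proof}

For $k\in\Z$, choose a maximal $t_k/2$-separated subset of $X$. Let $\Q_k$ be the
family of balls $Q=B(x_Q,t_k)$ centered at its points, and let $\Q$ be the
disjoint union of the families $\Q_k$. By \eqref{doub}, for each fixed $c$ the
balls $\{cQ\}_{Q\in\Q_k}$ have bounded overlap. The functions
$(1-d(x_Q,\cdot)/t_k)_+$, $Q\in\Q_k$, have sum at least $\frac12$. Dividing by
this sum, we get functions $\chi_Q$ with
\[
0\le\chi_Q\le\one_Q,\qquad\Lip\chi_Q\lesssim t_k^{-1},\qquad
\sum_{Q\in\Q_k}\chi_Q=1,\qquad\int\chi_Q\sim\mu(Q).
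\]
Let $\widetilde\chi_Q:=\chi_Q/\int\chi_Q$, and define the usual discrete
convolution
\begin{equation}\label{Pk}
P_kf:=\sum_{Q\in\Q_k}\langle f,\widetilde\chi_Q\rangle\chi_Q .
\end{equation}
Its kernel $\sum_Q\chi_Q(x)\widetilde\chi_Q(y)$ vanishes for $d(x,y)\ge2t_k$ and,
by the properties just listed, satisfies Definition~\ref{ati}. In particular,
Lemma~\ref{basic}(iii) holds for $P_k$.

\subsection{Maximal Inequalities in Lorentz Spaces}

Let $Mh(x):=\sup_{B\ni x}\av_B|h|$ and $M_uh:=[M(|h|^u)]^{1/u}$. We use two
classical facts. First, $M$ is of weak type $(1,1)$ and is bounded on $L^u(X)$ for
$1<u\le\infty$; see \cite{CW71}. Second, for $u,a\in(1,\infty)$ and Borel
functions $v_j$,
\begin{equation}\label{FS}
\big\|\,\|\{Mv_j\}_j\|_{\ell^a}\big\|_u\lesssim
\big\|\,\|\{v_j\}_j\|_{\ell^a}\big\|_u ;
\end{equation}
see \cite[Theorem~1.2]{GLY}. The exponent $q$ is handled by the following
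interpolation lemma, a variant of one of Abu-Shammala and Torchinsky \cite{AT}.

\begin{lemma}\label{sum}
Let $0<u_0<p_0<u_1<\infty$ and $0<q_0\le\infty$. Suppose that $F_m\ge0$ and
$\|F_m\|_u\le2^mw_m^{1/u}$ for all $m\in\Z$ and $u\in\{u_0,u_1\}$. Then
$\|\sum_mF_m\|_{p_0,q_0}\lesssim\|\{2^mw_m^{1/p_0}\}_m\|_{\ell^{q_0}}$.
\end{lemma}

\begin{proof}
Choose $e>0$ with $|u-p_0|-eu\ge e$ for both values of $u$, and let
$c:=\sum_m2^{-e|m|}$. At a point where $\sum_mF_m>c2^l$, some $F_m$ exceeds
$2^{l-e|m-l|}$. Chebyshev's inequality, with $u_0$ for $m\ge l$ and $u_1$ for
$m<l$, gives
\[
2^{lp_0}\mu\Big(\Big\{\sum_mF_m>c2^l\Big\}\Big)\le\sum_m2^{-e|m-l|}2^{mp_0}w_m .
\]
Convolution with $\{2^{-e|m|}\}_m$ is bounded on $\ell^{q_0/p_0}$.
\end{proof}

\begin{corollary}\label{FSL}
For Borel functions $v_j$, we have
$\big\|\,\|\{M_sv_j\}_j\|_{\ell^2}\big\|_{p,q}\lesssim
\big\|\,\|\{v_j\}_j\|_{\ell^2}\big\|_{p,q}$.
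\end{corollary}

\begin{proof}
Assume that the right-hand side is finite. Let
$E_m:=\{2^m<\|\{v_j\}_j\|_{\ell^2}^s\le2^{m+1}\}$ and
$F_m:=\|\{M(|v_j|^s\one_{E_m})\}_j\|_{\ell^{2/s}}$. Then
$\|\{M_sv_j\}_j\|_{\ell^2}^s\le\sum_mF_m$, and \eqref{FS} gives
$\|F_m\|_u\lesssim2^m\mu(E_m)^{1/u}$ for $1<u<\infty$. Apply Lemma~\ref{sum} with
$(p_0,q_0)=(p/s,q/s)$.
\end{proof}

\section{Pointwise Maximal Estimates}\label{s3}

In this section we control the action of a distribution on an arbitrary bump by
the given kernels. Let $\sigma:=\min\{\beta-n(\frac1s-1),\gamma\}$, which is
positive by \eqref{s}.

\begin{proposition}\label{key}
Let $f\in\G'$, $x\in X$, and $k\in\Z$.
\begin{enumerate}
\item[\rm(i)] If $\phi\in\B(x,t_k)$, then
$|\langle f,\phi\rangle|\lesssim M_s(\M^+f)(x)$.
\item[\rm(ii)] If $\phi\in\Bo(x,t_k)$, then
$\displaystyle|\langle f,\phi\rangle|\lesssim\sup_{j\in\Z}\delta^{\sigma|j-k|}
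\sup_{R\ge t_j}\big(\av_{B(x,R)}|D_jf|^s\big)^{1/s}$.
\end{enumerate}
\end{proposition}

For the proof, fix $x$ and write $\Phi(R,t):=\Phi(x,R,t)$. We need a class of
functions that are spread over $B(x,R)$ but cancel at the smaller scale $t$. Let
$\Phio(R,t)$ be the set of all $\phi\in\Phi(R,t)$ such that
\begin{equation}\label{canc}
\Big|\int\phi\psi\Big|\le\frac{t}{u\,V(x,R+u)}
\qquad\text{for all }u\ge t,\ z\in X,\ \psi\in\B(z,u).
\end{equation}

\begin{lemma}\label{step}
Let $t=t_j\le R$, $N\in\mathbb N$, and $\tau:=\delta^N$. The following statements
hold with $C$ independent of $N$.
\begin{enumerate}
\item[\rm(i)] If $\phi\in\Phi(R,t)$, then
$\phi-S_{j+N}\phi\in C\tau\,\Phio(2R,t_{j+N})$.
\item[\rm(ii)] If $\phi\in\Phio(R,t)$, then
$S_{j-N}\phi\in C\tau\,\Phio(R+t_{j-N},t_{j-N})$.
\item[\rm(iii)] If $d(x,y)+t\le R$, then $\B(y,t)\subset C(R/t)^n\Phi(R,t)$ and
$\Bo(y,t)\subset C(R/t)^n\Phio(R,t)$.
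\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S:=S_{j+N}$. The function $\phi-S\phi$ vanishes off $B(x,2R)$, and its
size and Lipschitz bounds follow from Lemma~\ref{basic}(iii). Let $\psi\in\B(z,u)$
with $u\ge\tau t$. Since $S$ is symmetric and has integral one,
\[
\int(\phi-S\phi)\psi=\frac12\iint S(y,y')[\phi(y)-\phi(y')][\psi(y)-\psi(y')]
\,d\mu(y')\,d\mu(y).
\]
The integrand vanishes unless $d(y,y')<\tau t$ and $y\in B(x,2R)\cap B(z,2u)$.
Hence
\[
\Big|\int(\phi-S\phi)\psi\Big|\le\tau\cdot\frac{\tau t}u\cdot
\frac{\mu(B(x,2R)\cap B(z,2u))}{V(x,R)V(z,u)}
\lesssim\tau\cdot\frac{\tau t}{u\,V(x,2R+u)} .
\]
In the last step we used that, if the two balls meet, the one of larger radius has
measure comparable to $V(x,2R+u)$.

(ii) Let $S:=S_{j-N}$ and $T:=t/\tau$. The function $S\phi$ vanishes off
$B(x,R+T)$. Apply \eqref{canc} to the two bumps in Lemma~\ref{basic}(ii). This
gives
\[
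|S\phi(y)|\lesssim\frac\tau{V(x,R+T)},\qquad
|S\phi(y)-S\phi(y')|\lesssim\frac{d(y,y')}T\,\frac\tau{V(x,R+T)}
\]
for $d(y,y')\le T$. For the other pairs, the second estimate follows from the
first. If $\psi\in\B(z,u)$ with $u\ge T$, then $S\psi\in C\B(z,2u)$ by
Lemma~\ref{basic}(iii). Therefore
\[
\Big|\int(S\phi)\psi\Big|=\Big|\int\phi\,S\psi\Big|
\lesssim\frac t{u\,V(x,R+2u)}\le\tau\cdot\frac T{u\,V(x,R+T+u)} .
\]

(iii) The first inclusion holds because $V(x,R)\lesssim(R/t)^nV(y,t)$. Let
$\phi\in\Bo(y,t)$ and $\psi\in\B(z,u)$ with $u\ge t$. Then
$|\int\phi\psi|=|\int\phi\,[\psi-\psi(y)]|\le t/(uV(z,u))$. The integral is zero
unless $d(y,z)<2u$. In that case
$V(x,R+u)\le V(z,3(R+u))\lesssim(R/t)^nV(z,u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\Psi:=\Phi$ in case (i) and $\Psi:=\Phio$ in case (ii). We consider all pairs
$(R,j)$ with $j\in\Z$ and $R\ge\max\{t_j,t_k\}$, and define
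\[
\omega(R,j):=\Big(\frac{t_j}R\Big)^\beta\Big(\frac{t_k}R\Big)^\gamma,\qquad
\Lambda:=\sup_{(R,j)}\ \sup_{\phi\in\Psi(R,t_j)}
\omega(R,j)\,|\langle f,\phi\rangle| .
\]
By Lemma~\ref{basic}(i), the functions $\omega(R,j)\phi$ form a bounded subset of
$\G$. Hence $\Lambda<\infty$. By Lemma~\ref{step}(iii) with $y=x$ and $R=t=t_k$,
it suffices to estimate $\Lambda$.

Let $\phi\in\Psi(R,t_j)$, $\tau:=\delta^N$, and $R':=R+t_{j-N}\le2R/\tau$. Both
$(2R,j+N)$ and $(R',j-N)$ are among our pairs, and
\begin{equation}\label{wt}
\omega(R,j)\le4\tau^{-\beta}\omega(2R,j+N),\qquad
\omega(R,j)\le4\tau^{-\gamma}\omega(R',j-N).
\end{equation}
Let $E_j:=S_{j+N}$ in case (i) and $E_j:=S_{j+N}-S_{j-N}$ in case (ii). Then
$\phi-E_j\phi$ equals $\phi-S_{j+N}\phi$ or
$(\phi-S_{j+N}\phi)+S_{j-N}\phi$, respectively. By Lemma~\ref{step} and
\eqref{wt},
\begin{equation}\label{abs}
\omega(R,j)|\langle f,\phi-E_j\phi\rangle|
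\le C(\tau^{1-\beta}+\tau^{1-\gamma})\Lambda\le\Lambda/2
\end{equation}
if $N$ is large. We fix such an $N$, which is independent of $f$, $x$, and $k$,
and let the constants depend on it from now on.

Let $y\in B(x,R)$. The kernel $E_j(y,\cdot)$ belongs to $C\B(y,t_{j-N})$ and has
mean zero in case (ii). By Lemma~\ref{step}(iii), it belongs to
$C(R/t_j)^n\Psi(R',t_{j-N})$. So \eqref{wt} gives
\[
\omega(R,j)|E_jf(y)|\lesssim(R/t_j)^n\Lambda .
\]
By Lemma~\ref{basic}(iii), $|\langle f,E_j\phi\rangle|\le\av_{B(x,R)}|E_jf|$. We
write $|E_jf|=|E_jf|^{1-s}|E_jf|^s$ and obtain
\begin{align*}
\omega(R,j)|\langle f,E_j\phi\rangle|
&\lesssim\Lambda^{1-s}\Big[\Big(\frac{t_j}R\Big)^{\beta-n(\frac1s-1)}
\Big(\frac{t_k}R\Big)^\gamma\Big]^s\av_{B(x,R)}|E_jf|^s\\
&\le\Lambda^{1-s}\,\delta^{\sigma s|j-k|}\av_{B(x,R)}|E_jf|^s,
\end{align*}
since $R\ge\max\{t_j,t_k\}$. Add \eqref{abs} and take the supremum. As $\Lambda$
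is finite, we conclude that
\[
\Lambda^s\lesssim\sup_{(R,j)}\delta^{\sigma s|j-k|}\av_{B(x,R)}|E_jf|^s .
\]
In case (i), we have $|E_jf|\le\M^+f$. In case (ii), we have
$|E_jf|^s\le\sum_{|i-j|\le N}|D_if|^s$, and we may enlarge $R$ to $R'\sim R$, which
is at least $t_i$. Both assertions follow.
\end{proof}

\section{Littlewood--Paley Functions}\label{s4}

In this section we compare the three Littlewood--Paley functions with one
intrinsic square function. Let $L:=5/\delta$. For $f\in\G'$, define
\[
\alpha_Q:=\sup_{\phi\in\Bo(LQ)}|\langle f,\phi\rangle|,\qquad
I_k:=\sum_{Q\in\Q_k}\alpha_Q\one_Q,\qquad
\I(f):=\Big(\sum_kI_k^2\Big)^{1/2}.
\]
These quantities depend only on the restriction of $f$ to $\Go$.

\begin{proposition}\label{LP}
For every $f\in\G'$,
\[
\|\I(f)\|_{p,q}\sim\|g(f)\|_{p,q}\sim\|A_\theta(f)\|_{p,q}
\sim\|g_\lambda^*(f)\|_{p,q}.
\]
\end{proposition}

\begin{proof}
If $y\in Q\in\Q_k$, then $D_k(y,\cdot)\in C\Bo(LQ)$. So
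$|D_kf|\lesssim\alpha_Q$ on $Q$, and $g(f)\lesssim\I(f)$. By \eqref{doub} and the
bounded overlap,
\[
\sum_{Q\in\Q_k,\ d(x,x_Q)<2^lt_k}\alpha_Q^s
\lesssim2^{ln}\av_{B(x,2^{l+1}t_k)}I_k^s\qquad(l\ge0).
\]
Since $\ell^s\subset\ell^2$, the $k$th term of $g_\lambda^*(f)(x)^2$ is thus at
most a constant times
\[
\sum_{Q\in\Q_k}\frac{\alpha_Q^2}{[1+d(x,x_Q)/t_k]^{\lambda}}
\lesssim\Big[\sum_{l\ge0}2^{-l\lambda s/2}\,2^{ln}M(I_k^s)(x)\Big]^{2/s}
\lesssim[M_sI_k(x)]^2,
\]
where we used $\lambda s>2n$. Also $A_\theta(f)\lesssim g_\lambda^*(f)$ pointwise.
Corollary~\ref{FSL} now gives
$\|A_\theta(f)\|_{p,q}\lesssim\|g_\lambda^*(f)\|_{p,q}\lesssim\|\I(f)\|_{p,q}$.

For the converse, let $v_j$ be either $|D_jf|$ or
$(\av_{B(\cdot,\theta t_j)}|D_jf|^2)^{1/2}$. If $R\ge t_j$, then
\[
\av_{B(x,R)}|D_jf|^s\lesssim\av_{B(x,(1+\theta)R)}v_j^s ;
\]
for the second choice, this follows from Tonelli's theorem and H\"older's
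inequality. There is a fixed integer $c$ such that
$\Bo(LQ)\subset C\Bo(x,t_{k-c})$ whenever $x\in Q\in\Q_k$. Hence
Proposition~\ref{key}(ii) gives
$I_k\lesssim\sup_j\delta^{\sigma|j-k|}M_sv_j$, and so
$\I(f)^2\lesssim\sum_j(M_sv_j)^2$. Apply Corollary~\ref{FSL} again.
\end{proof}

We shall also need the usual almost orthogonality of bumps of mean zero.

\begin{lemma}\label{bessel}
If $\phi_Q\in\Bo(LQ)$ and only finitely many $c_Q$ are nonzero, then
\[
\Big\|\sum_{Q\in\Q}c_Q\mu(Q)\phi_Q\Big\|_2^2\lesssim\sum_{Q\in\Q}|c_Q|^2\mu(Q).
\]
Consequently, $\|\I(h)\|_2\lesssim\|h\|_2$ for all $h\in L^2(X)$.
\end{lemma}

\begin{proof}
Let $Q\in\Q_k$ and $Q'\in\Q_j$ with $k\ge j$. The cancellation of $\phi_Q$ gives
$|\int\phi_Q\overline{\phi_{Q'}}|\lesssim\delta^{k-j}/\mu(Q')$, and the integral
is zero unless $Q\subset3LQ'$. With $u_k:=\sum_{Q\in\Q_k}|c_Q|\one_{3LQ}$, the
left-hand side is therefore at most a constant times
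\[
\sum_{k\ge j}\delta^{k-j}\int u_ku_j\lesssim\sum_k\|u_k\|_2^2
\lesssim\sum_Q|c_Q|^2\mu(Q).
\]
By duality, $\sum_Q|\int h\phi_Q|^2\mu(Q)\lesssim\|h\|_2^2$. Take the supremum
over the $\phi_Q$ and use the bounded overlap of each $\Q_k$.
\end{proof}

\section{Atomic and Molecular Characterizations}\label{s5}

In this section we first estimate sums of molecules and then construct atomic
decompositions.

\subsection{Sums of Molecules}

\begin{proposition}\label{syn}
Let $K\ge1$, and let $\F$ be a $K$-admissible family of $(p,r,\eta)$-molecules
with $\|\F\|<\infty$. Then $f:=\sum\lambda_{m,i}b_{m,i}$ converges absolutely in
$\G'$ and $\|f^*\|_{p,q}\lesssim\|\F\|$. If $r=2$, then also
$\|\I(f)\|_{p,q}\lesssim\|\F\|$.
\end{proposition}

\begin{proof}
Let $Th:=h^*$, or let $r=2$ and $Th:=\I(h)$. In both cases $T$ is countably
subadditive. Summing over dyadic annuli gives $h^*\lesssim Mh$. By this and
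Lemma~\ref{bessel}, $T$ is bounded on $L^r(X)$ if $r>1$ and is of weak type
$(1,1)$ if $r=1$.

\emph{Step 1: atoms.} Let $a$ be a $(p,r)$-atom on $B=B(z,t)$, so that
$\|a\|_1\le\mu(B)^{1-1/p}$. We claim that
\begin{equation}\label{tail}
Ta(x)\lesssim2^{-j\beta}\frac{\mu(B)^{1-1/p}}{\mu(2^jB)}
\qquad(x\in2^{j+1}B\setminus2^jB,\ j\ge1).
\end{equation}
For a constant atom there are no such $x$. Otherwise
$\int a\phi=\int a\,[\phi-\phi(z)]$. If $\|\phi\|_{\G(x,u,\beta,\gamma)}\le1$, then
$|\phi-\phi(z)|\lesssim2^{-j\beta}/\mu(2^jB)$ on $B$, which settles $Ta=a^*$. If
$x\in Q\in\Q_k$ and $\phi\in\Bo(LQ)$, then $\int a\phi=0$ unless $LQ$ meets $B$.
In that case $t_k\gtrsim2^jt$ and
$|\int a\phi|\lesssim\|a\|_1\,t/(t_k\mu(2^jB))$. Summing over $k$ settles
$Ta=\I(a)$.

The bound \eqref{tail} implies two estimates for $b=a$:
\begin{align}
\int(Tb)^u&\lesssim\mu(B)^{1-u/p}&&\text{for each }u\in[s,1),\label{e1}\\
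\int(Tb)\,h&\lesssim\inf_BM_{r'}h&&\text{if }p=1\text{ and }h\ge0.\label{e2}
\end{align}
Indeed, on $2B$ we use H\"older's inequality and the $L^r$ bound; if $r=1$, then
$p<1$ and we use Kolmogorov's inequality instead. By \eqref{tail} and
\eqref{doub}, the $j$th annulus contributes at most
$C2^{-j(\beta u-n(1-u))}\mu(B)^{1-u/p}$ to \eqref{e1} and
$C2^{-j\beta}\inf_BMh$ to \eqref{e2}. These are summable by \eqref{s}.

\emph{Step 2: molecules.} Let $b$ be a molecule of mean zero on $B$. We split it
as in \cite{CW77}. Since $p\le1$,
\[
\Big|\int_{2^jB}b\Big|\le\int_{X\setminus2^jB}|b|
\lesssim2^{-j\eta}\mu(2^jB)^{1-1/p}.
\]
So $b_j:=(b-\av_{2^jB}b)\one_{2^jB}$ tends to $b$ in $L^1(X)$. Moreover, with
$b_{-1}:=0$, each $b_j-b_{j-1}$ is $C2^{-j\eta}$ times an atom on $2^jB$. For
$u\in[s,1)$ we have
\[
\mu(2^jB)^{1-u/p}\lesssim2^{jun(\frac1s-\frac1p)}\mu(B)^{1-u/p}.
\]
Summing over $j$ and using \eqref{s}, we obtain \eqref{e1} and \eqref{e2} for $b$.

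\emph{Step 3: sums.} Let $F_m:=\sum_i\lambda_{m,i}Tb_{m,i}$ and
$w_m:=\sum_i\mu(B_{m,i})$. By \eqref{e1},
\begin{equation}\label{Fm}
\|F_m\|_u\lesssim2^mw_m^{1/u}
\end{equation}
for $u\in[s,1)$. If $p=1$, then \eqref{Fm} also holds for $u\in(1,r)$. Indeed, let
$Y:=\bigcup_iK^{-1}B_{m,i}$. By \eqref{e2}, admissibility, and $u'>r'$,
\[
\int F_mh\lesssim2^m\sum_i\int_{K^{-1}B_{m,i}}M_{r'}h
\lesssim2^m\int_YM_{r'}h\lesssim2^mw_m^{1/u}\|h\|_{u'} .
\]
Thus \eqref{Fm} always holds for one exponent below $p$ and one above $p$.
Lemma~\ref{sum} gives $\|\sum_mF_m\|_{p,q}\lesssim\|\F\|$. In particular,
$\sum\lambda_{m,i}b_{m,i}^*(x)<\infty$ at some point $x$, so the series for $f$
converges absolutely in the norm of $\G'$. Finally, $Tf\le\sum_mF_m$.
\end{proof}

\subsection{Atomic Decomposition}

\begin{proposition}\label{dec}
Let $f\in\G'$, and let $(F,r_0)$ be either $(\M^+f,\infty)$ or $(\I(f),2)$. If
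$F\in L^{p,q}(X)$, then there is a $K_0$-admissible family $\F$ of
$(p,r_0)$-atoms $a_{m,i}$ such that $\|\F\|\lesssim\|F\|_{p,q}$ and
$f-\sum\lambda_{m,i}a_{m,i}$ is constant. Here $K_0$ does not depend on $f$.
\end{proposition}

The proof uses the following expansion. For $Q\in\Q_k$ and $Q'\in\Q_{k+1}$, let
$c_{QQ'}:=\int\chi_Q\chi_{Q'}$, and define
\[
h_Q:=\sum_{Q'\in\Q_{k+1}}\Big[
\langle f,\widetilde\chi_{Q'}-\widetilde\chi_Q\rangle\,\chi_Q\chi_{Q'}
+\langle f,\chi_Q\chi_{Q'}-c_{QQ'}\widetilde\chi_{Q'}\rangle\,
\widetilde\chi_{Q'}\Big].
\]

\begin{lemma}\label{exp}
Let $f\in\G'$.
\begin{enumerate}
\item[\rm(i)] The function $h_Q$ vanishes off $3Q$, and
$h_Q\in C\alpha_Q\mu(Q)\Bo(LQ)$.
\item[\rm(ii)] $\sum_{Q\in\Q_k}h_Q=P_{k+1}f-P_kf$.
\item[\rm(iii)] If $\phi\in\Lip_b$ has mean zero, then
$\langle f,\phi\rangle=\sum_{Q\in\Q}\int h_Q\phi$, with absolute convergence.
\end{enumerate}
\end{lemma}

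\begin{proof}
(i) Only the boundedly many $Q'$ that meet $Q$ contribute, and they lie in $3Q$.
Both $\widetilde\chi_{Q'}-\widetilde\chi_Q$ and
$(\chi_Q\chi_{Q'}-c_{QQ'}\widetilde\chi_{Q'})/\mu(Q)$ belong to $C\Bo(LQ)$. This
gives the size and Lipschitz bounds. Moreover,
\[
\int h_Q=\sum_{Q'}\langle f,\chi_Q\chi_{Q'}-c_{QQ'}\widetilde\chi_Q\rangle
=\langle f,\chi_Q-\chi_Q\rangle=0 .
\]

(ii) The first terms add up to $P_{k+1}f-P_kf$. The second terms add up to zero,
because $\sum_Q(\chi_Q\chi_{Q'}-c_{QQ'}\widetilde\chi_{Q'})=0$ for each $Q'$.

(iii) Here the constants may depend on $f$ and $\phi$. Suppose that $\phi$
vanishes off $B(x_1,R)$, and let $R_1:=R+L+3$. Only those $Q$ for which $3Q$ meets
$B(x_1,R)$ matter, and all sums below run over such $Q\in\Q_k$. We use
Lemma~\ref{basic}(i) repeatedly.

Let $k\ge0$. For any choice of $\phi_Q\in\Bo(LQ)$, we have
$\sum\mu(Q)\phi_Q\in C\Phi(x_1,R_1,t_k)$. Choosing the $\phi_Q$ with suitable
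phases, we get $\sum\mu(Q)\alpha_Q\lesssim t_k^{-\beta}$. The cancellation of
$h_Q$ then gives $\sum|\int h_Q\phi|\lesssim t_k^{1-\beta}$. Also
$\phi-P_k\phi\in Ct_k\Phi(x_1,R_1,t_k)$, so
$|\langle f,\phi-P_k\phi\rangle|\lesssim t_k^{1-\beta}$.

Let $k<0$. There are boundedly many $Q$, and $\B(LQ)\subset C\B(x_1,R_1t_k)$ for
each of them, so $\alpha_Q\lesssim t_k^\gamma$. The cancellation of $\phi$ gives
$\sum|\int h_Q\phi|\lesssim t_k^{\gamma-1}$. It also gives
$P_k\phi=\sum(\int\phi\chi_Q)\widetilde\chi_Q\in Ct_k^{-1}\B(x_1,R_1t_k)$, so
$|\langle f,P_k\phi\rangle|\lesssim t_k^{\gamma-1}$.

Hence the series converges absolutely. By (ii), its sum is
$\lim_{k\to\infty}\langle f,P_k\phi-P_{-k}\phi\rangle=\langle f,\phi\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dec}]
If $F=0$ almost everywhere, then every $\alpha_Q$ is zero; for $F=\M^+f$ this
follows from Proposition~\ref{key}(i). Then $f$ is constant by
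Lemmas~\ref{exp} and~\ref{basic}(iv). We exclude this case.

\emph{Step 1: grouping.} The sets $\Omega_m:=\{M_sF>2^m\}$ are open and
decreasing. By Corollary~\ref{FSL},
\begin{equation}\label{Om}
\|\{2^m\mu(\Omega_m)^{1/p}\}_m\|_{\ell^q}\lesssim\|F\|_{p,q}.
\end{equation}
The function $M_sF$ has a positive lower bound on each ball, and
$\mu(\Omega_m)\to0$ as $m\to\infty$. So each $Q\in\Q$ has a unique \emph{level}
$m$ such that $5Q\subset\Omega_m$ and $5Q\not\subset\Omega_{m+1}$.

Fix $m$. If $\Omega_m\ne X$, let $\ell(x):=d(x,X\setminus\Omega_m)$. Choose a
maximal disjoint family of balls $B(z_i,\ell_i/5)$ with $z_i\in\Omega_m$ and
$\ell_i:=\ell(z_i)$. It is countable, and we enumerate it in any order. Let
\[
W_i:=B(z_i,\ell_i/2),\qquad B_{m,i}:=B(z_i,11\ell_i).
\]
By maximality, each $x\in\Omega_m$ satisfies
$5d(x,z_i)<\ell(x)+\ell_i\le2\ell_i+d(x,z_i)$ for some $i$. So the $W_i$ cover
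$\Omega_m$. If $\Omega_m=X$, then $X$ is bounded by \eqref{Om}, and we use the
single ball $W_1=B_{m,1}=X$. In both cases the balls $\frac1{55}B_{m,i}$ are
disjoint and
\begin{equation}\label{pack}
\sum_i\mu(B_{m,i})\lesssim\mu(\Omega_m).
\end{equation}

Let $\T_{m,i}$ consist of the $Q$ of level $m$ for which $i$ is the least index
with $4Q\cap W_i\ne\emptyset$. These sets partition $\Q$. Each $Q\in\T_{m,i}$
satisfies $3Q\subset B_{m,i}$. Indeed, suppose that $\Omega_m\ne X$, $Q\in\Q_k$,
and $z\in4Q\cap W_i$. Then $B(z,t_k)\subset5Q\subset\Omega_m$, so
$t_k\le\ell(z)<\frac32\ell_i$ and
$3Q\subset B(z_i,7t_k+\ell_i/2)\subset B_{m,i}$.

For a finite interval $J\subset\Z$, let
\[
H_{m,i}^J:=\sum_{k\in J}\ \sum_{Q\in\T_{m,i}\cap\Q_k}h_Q .
\]
This is a finite sum, has mean zero, and vanishes off $B_{m,i}$. We claim that,
uniformly in $J$,
\begin{equation}\label{size}
\|H_{m,i}^J\|_{r_0}\lesssim2^m\mu(B_{m,i})^{1/r_0}.
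\end{equation}

\emph{Step 2: proof of \eqref{size} for $F=\I(f)$.} Let $Q\in\T_{m,i}$. Since
$5Q\not\subset\Omega_{m+1}$, we have $\av_{5Q}F^s\le2^{(m+1)s}$. By Chebyshev's
inequality, $F\le C2^m$ on a subset of $Q$ of measure at least $\mu(Q)/2$.
Lemmas~\ref{bessel} and~\ref{exp}(i) give
\[
\|H_{m,i}^J\|_2^2\lesssim\sum_{Q\in\T_{m,i}}\alpha_Q^2\mu(Q)
\le2\int_{B_{m,i}\cap\{F\le C2^m\}}F^2\lesssim4^m\mu(B_{m,i}).
\]

\emph{Step 3: proof of \eqref{size} for $F=\M^+f$.} Let
$Q\in\T_{m,i}\cap\Q_k$. Proposition~\ref{key}(i), applied at a point of
$5Q\setminus\Omega_{m+1}$, gives $|\langle f,\phi\rangle|\lesssim2^m$ for all
$\phi\in\B(LQ)$. Hence
\begin{equation}\label{piece}
|h_Q|+|P_kf|+|P_{k+1}f|\lesssim2^m\quad\text{on }3Q .
\end{equation}
Fix $x\in X$. With the convention $d(x,\emptyset)=\infty$, put
\[
u:=d\big(x,(X\setminus\Omega_m)\cup W_1\cup\dots\cup W_{i-1}\big),\qquad
v:=\max\{d(x,X\setminus\Omega_{m+1}),\,d(x,W_i)\}.
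\]
If $Q\in\Q_k$ and $x\in3Q$, then $B(x,t_k)\subset4Q\subset5Q\subset B(x,8t_k)$.
For such $Q$, the definition of $\T_{m,i}$ shows that
\[
v<t_k\le u/8\quad\Longrightarrow\quad Q\in\T_{m,i}
\quad\Longrightarrow\quad v/8<t_k\le u .
\]
The $k\in J$ with $v<t_k\le u/8$ form an interval $[k_1,k_2]$, possibly empty. By
Lemma~\ref{exp}(ii), these scales contribute $P_{k_2+1}f(x)-P_{k_1}f(x)$ to
$H_{m,i}^J(x)$. This is $O(2^m)$ by \eqref{piece}, applied to balls of
$\Q_{k_1}$ and $\Q_{k_2}$ that contain $x$. Any other contributing scale satisfies
$v/8<t_k\le v$ or $u/8<t_k\le u$. There are boundedly many of these, and each
contributes $O(2^m)$ by \eqref{piece} and the bounded overlap.

\emph{Step 4: the atoms.} By \eqref{size}, a subsequence of
$\{H_{m,i}^{[-N,N]}\}_N$ converges weakly in $L^2(B_{m,i})$ to a function
$H_{m,i}$. This function has mean zero and still satisfies \eqref{size}. So
$H_{m,i}=\lambda_{m,i}a_{m,i}$, where $a_{m,i}$ is a $(p,r_0)$-atom on $B_{m,i}$
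and $\lambda_{m,i}:=C2^m\mu(B_{m,i})^{1/p}$. By Step~1, this family $\F$ is
$K_0$-admissible for a fixed $K_0$. By \eqref{Om} and \eqref{pack},
$\|\F\|\lesssim\|F\|_{p,q}$.

Proposition~\ref{syn} shows that $\sum H_{m,i}$ converges in $\G'$. If
$\phi\in\Lip_b$ has mean zero, then Lemma~\ref{exp}(iii) gives
\[
\sum_{m,i}\int H_{m,i}\phi=\sum_{m,i}\ \sum_{Q\in\T_{m,i}}\int h_Q\phi
=\langle f,\phi\rangle .
\]
By Lemma~\ref{basic}(iv), $f-\sum H_{m,i}$ is constant.
\end{proof}

\section{Equivalence of the Characterizations}\label{s6}

In this section we assemble the proof of the main theorem and add a finite atomic
version. We use one simple observation. A single term $ca$, where $c>0$ and $a$ is
an atom on a ball $B$, can be adjoined to a $K$-admissible family at the level $m$
with $2^m\le c\mu(B)^{-1/p}<2^{m+1}$. The new family is $(K+1)$-admissible.

\begin{proof}[Proof of Theorem~\ref{main}]
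(i) Parts (i) and (ii) of Lemma~\ref{basic} give
$\M^+f\le\M_\theta f\lesssim f^*$. Together with Proposition~\ref{syn} and the
definitions, this yields
\[
\|\M^+f\|_{p,q}\le\|\M_\theta f\|_{p,q}\lesssim\|f^*\|_{p,q}
\lesssim\|f\|_{H^{p,q,r,\eta}_{\rm mol}}\le\|f\|_{H^{p,q,r}_{\rm at}}
\le\|f\|_{H^{p,q,\infty}_{\rm at}} .
\]
To close the chain, let $\M^+f\in L^{p,q}(X)$. By Proposition~\ref{dec},
$f=f_0+c$, where $c$ is a constant and $f_0$ is the sum of a $K_0$-admissible
family $\F$ of $(p,\infty)$-atoms with $\|\F\|\lesssim\|\M^+f\|_{p,q}$. Since
$|c|\le\M^+f+\M^+f_0$, the chain above gives
$\|c\|_{p,q}\lesssim\|\M^+f\|_{p,q}$. If $\mu(X)=\infty$, this forces $c=0$.
Otherwise $c$ is $|c|\mu(X)^{1/p}\sim\|c\|_{p,q}$ times a constant atom, which we
adjoin to $\F$. In both cases
$\|f\|_{H^{p,q,\infty}_{\rm at}}\lesssim\|\M^+f\|_{p,q}$.

(ii) Let $f\in\Go'$, and denote the infimum in the statement by $\mathcal N$. Two
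extensions of $f$ differ by a constant $c$, and $c^*\gtrsim|c|$. Since
$\mu(X)=\infty$, this proves the uniqueness.

By Proposition~\ref{syn}, an atomic series for $f$ with $\|\F\|<\infty$ converges
in $\G'$, and its sum extends $f$. Hence
$\mathcal N\lesssim\|f\|_{\mathring H^{p,q,r}_{\rm at}}$. The reverse inequality
follows from (i) by restriction to $\Go$.

Part (i) with $r=2$ and Proposition~\ref{syn} give
$\|\I(f)\|_{p,q}\lesssim\mathcal N$. Conversely, suppose that
$\I(f)\in L^{p,q}(X)$, and apply Proposition~\ref{dec} with $F=\I(f)$ to any
extension of $f$. The resulting sum of atoms is again an extension of $f$, so
Proposition~\ref{syn} gives $\mathcal N\lesssim\|\I(f)\|_{p,q}$.
Proposition~\ref{LP} completes the proof.
\end{proof}

Because \eqref{size} holds for every finite range of scales, the same
construction gives a finite atomic characterization. Results of this type are due
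to Meda, Sj\"ogren, and Vallarino \cite{MSV}; compare
\cite[Section~5.2.2]{ZAYYY}. Recall that $\mu$ is \emph{Borel-semiregular} if
every set of finite measure differs from a Borel set by a null set.

\begin{corollary}
In Theorem~\ref{main}, assume also that $\mu$ is Borel-semiregular. Let $f$ be a
finite linear combination of $(p,r)$-atoms, uniformly continuous if $r=\infty$.
Then $f$ is the sum of a finite $K$-admissible family $\F$ of $(p,r)$-atoms with
$\|\F\|\sim\|f^*\|_{p,q}$.
\end{corollary}

\begin{proof}
We work in the metric setting of Section~\ref{red} and assume $f\ne0$. Choose $l$
such that $f$ vanishes off $B:=B(x_1,t_l)$, with $t_l>2\operatorname{diam}X$ if
$X$ is bounded. For $N>l$, write
\[
f=P_lf+(P_Nf-P_lf)+(f-P_Nf).
\]
Run the proof of Proposition~\ref{dec} with $F=\M^+f$. The middle term equals
$\sum_{m,i}H_{m,i}^{[l,N-1]}$, and only finitely many summands are nonzero. By
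\eqref{Om}, \eqref{pack}, and \eqref{size}, they form a $K_0$-admissible family
$\F_0$ with $\|\F_0\|\lesssim\|f^*\|_{p,q}$.

The other two terms vanish off $3B$. The first is constant if $X$ is bounded, has
mean zero otherwise, and satisfies
$|P_lf|\lesssim\inf_{3B}f^*\lesssim\|f^*\|_{p,q}\,\mu(3B)^{-1/p}$. The last has
mean zero and tends to $0$ in $L^r(X)$ as $N\to\infty$. For $r=\infty$, this
follows from uniform continuity. For $r<\infty$, the $P_N$ are contractions on
$L^r(X)$, and $\Lip_b$ is dense by semiregularity and the regularity of finite
Borel measures on metric spaces.

So, for large $N$, each of these two terms is an atom on $3B$ times a number
$\lesssim\|f^*\|_{p,q}$, and we adjoin them to $\F_0$. The lower bound for
$\|\F\|$ is Proposition~\ref{syn}.
\end{proof}

\end{document}
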